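\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\WP}{WP}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hdim}{H.dim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[The Weil-Petersson metric on the main cardioid]
{The Weil-Petersson metric on the main cardioid: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ivrii's estimates for McMullen's Weil-Petersson metric
on the space of degree 2 Blaschke products. The argument yields the lower bound
outside the small horoballs as well, so the metric completion adds only the
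roots of unity, as Ivrii conjectured.

We write the metric as a weighted $L^2$ norm of an explicit probability density
on the unit circle, built from the series $\sum 1/|(f^{\circ n})'|$. Two
pointwise bounds on this density give the theorem. The same formula evaluates
the limiting constant along the ray to $e^{2\pi i p/q}$, which turns out to
depend on $q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}
We write $m$ for the Lebesgue probability measure on $S^1$ and $d_{\mathbb D}$
for the hyperbolic distance of curvature $-1$. The notation $A\lesssim B$ stands
for $A\le CB$ with an absolute constant $C$, and $A\asymp B$ for
$A\lesssim B\lesssim A$. For $\tau\in\mathbb H$, we always put
\[
y=\im\tau,\qquad a=e^{2\pi i\tau}=re^{it},\qquad \epsilon=1-r^2 .
\]

\subsection{The model metric}
For coprime $p,q$, let $B_{p/q}(c)=\{\tau:|q\tau-p|^2\le cy\}$ be the horoball
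at $p/q\in\mathbb Q\cup\{\infty\}$. Set
\[
\eta(\tau)=\min_{(p,q)\in\mathbb Z^2\setminus\{0\}}\frac{|q\tau-p|^2}{y},
\qquad
\rho_{1/4}=\min(1,\eta)^{1/4}\,\frac{|d\tau|}{y}.
\]
Thus $\rho_{1/4}$ is $\mathrm{SL}(2,\mathbb Z)$-invariant, hyperbolic outside
the horoballs $B_{p/q}(1)$, and equal to $|d\tau|/y^{5/4}$ for $y\ge1$. We
recall that $\eta\le2/\sqrt3$ everywhere. Let
$\mathbb H^*=\mathbb H\cup\mathbb Q\cup\{\infty\}$, where the horoballs at a
cusp form a basis of its neighbourhoods.

\subsection{Main results}
The space $\mathcal B_2$ of degree 2 Blaschke products with an attracting fixed
point in $\mathbb D$, up to conjugacy, is parametrized by the multiplier:
\[
f_a(z)=z\cdot\frac{z+a}{1+\overline a z},\qquad a\in\mathbb D .
\]
Mating with $z^2$ identifies it with the main cardioid of the Mandelbrot set.
McMullen \cite{McM-wp} introduced a Weil-Petersson metric on $\mathcal B_2$.
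Let $\omega_B=\omega_B(\tau)|d\tau|$ be its pullback under
$a=e^{2\pi i\tau}$.

The main theorem of Ivrii \cite[Theorem 1.2]{Iv} states that
$\omega_B\lesssim\rho_{1/4}$ on $\mathbb H$, and that
$\omega_B\gtrsim\rho_{1/4}$ on $\bigcup_{p/q\in\mathbb Q}B_{p/q}(c)$ for some
small $c>0$. These horoballs lie in $\{y\le1\}$, so both assertions are
contained in the following theorem, which is Conjecture 1 of \cite{Iv}.

\begin{theorem}\label{main}
The Weil-Petersson metric satisfies:
\begin{enumerate}
\item[$(a)$] $\omega_B\lesssim\rho_{1/4}$ on $\mathbb H$.
\item[$(b)$] $\omega_B\gtrsim\rho_{1/4}$ on $\{\tau:\im\tau\le1\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The completion of $(\mathbb H,\omega_B)$ is homeomorphic to $\mathbb H^*$. The
completion of $\mathcal B_2$ adds one point for each root of unity, and nothing
else.
\end{corollary}

Ivrii also proved that $\omega_B/\rho_{1/4}$ has a limit $C_q$ along the
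vertical ray to $p/q$, and conjectured that it is the same for all $q$
\cite[Theorem 1.3 and Conjecture 2]{Iv}. We recover the limit and find that it
increases strictly with $q$.

\begin{theorem}\label{radial}
Let $p/q\in\mathbb Q$ be in lowest terms. As $\tau=p/q+iy\to p/q$, the ratio
$\omega_B/\rho_{1/4}$ tends to $C_q>0$, where
\[
C_q^2=\frac{3\sqrt\pi}{4}\biggl(\frac{2\log2-1}{10}
+\frac{1-\log2}{9}\Bigl(1-\frac1{q^2}\Bigr)\biggr).
\]
\end{theorem}

\subsection{Properties of the Weil-Petersson metric}
Given a smooth path $f_s$ in $\mathcal B_2$, mate $f=f_0$ on the inside with
$f_s$ on the outside. Differentiating the conformal conjugacies on $\mathbb D$
at $s=0$ gives a holomorphic vector field $v$. The squared Weil-Petersson norm
of the path is the limiting mean square of $|v'''|(1-|z|^2)^2/4$ over circles
tending to $S^1$. As $v$ is conjugate-linear in $\dot a$, the metric is
conformal.

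We use McMullen's equivalent description on the unit circle
\cite[Theorems 1.6, 1.7 and 2.6]{McM-wp}; see also the survey \cite{HLP1}. Let
$H_s:S^1\to S^1$ be the conjugacy from $f$ to $f_s$, with $H_0$ the identity.
It depends smoothly on $s$ in the uniform norm. Put
$\phi_s=\log|f_s'\circ H_s|$ and $\dot\phi=\partial_s\phi_s|_{s=0}$. Then
\begin{equation}\label{eq:wp}
\|\dot f\|_{\WP}^2=\frac3{16}\cdot\frac{\Var(\dot\phi)}{\int\log|f'|\,dm},
\qquad
\Var(\psi)=\lim_{n\to\infty}\frac1n\int
\Bigl(\sum_{k<n}\psi\circ f^{\circ k}\Bigr)^2dm .
\end{equation}
The constant is that of \cite{Iv}, where
$\|\dot f\|^2_{\WP}=-\frac3{16}\frac{d^2}{ds^2}\big|_{s=0}\Hdim\,(H_s)_*m$.

\subsection{A glimpse of the proof}
Since the metric is conformal, one direction suffices to compute it. We choose
the deformation $f_s=e^{is}f$. Under it, all points of the circle move the same
way, with speed $g-1$, where
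\[
g=\sum_{n\ge0}\frac1{|(f^{\circ n})'|}.
\]
The variance in \eqref{eq:wp} then has no cross terms. It becomes a weighted
$L^2$ norm of a probability density $\nu=2gQ$, where $Q$ is an explicit bump
function (Section \ref{sec:formula}). With $\delta=\inf_{n\ge1}|1-a^n|$, we
show in Sections \ref{sec:expansion} and \ref{sec:cycles} that
\[
g\lesssim1/\delta\qquad\text{and}\qquad\nu\lesssim\delta/\epsilon .
\]
The first bound confines half of the mass of $\nu$ to an arc of length
$O(\epsilon/\delta)$, and the second keeps it from concentrating any further.
Hence the squared norm of $\nu$ is comparable to $\delta/\epsilon$. This is
Theorem \ref{main}.

\subsection{Notes and references}
The proof in \cite{Iv} deforms $f$ by Beltrami coefficients supported on
invariant ``gardens'', measures the gardens by renewal theory, and obtains
lower bounds from gradients of multipliers. We need none of these, and no
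result of \cite{Iv} is used below. More recently, He, Lee and Park \cite{HLP2}
proved that the metric is non-degenerate on $\mathcal B_2$; they record the
description of the completion as a conjecture.

Several ingredients are borrowed. The idea of estimating multipliers from below
by the holomorphic index formula, and from above by the quotient torus, comes
from McMullen \cite{McM-cyc} and is also central in \cite{Iv}. Lemma \ref{ply}
is a case of the Pommerenke-Levin-Yoccoz inequality \cite{Po,Le,Pe}; we include
a proof. It is standard that the variance equals the squared $L^2$ norm on the
kernel of the transfer operator, see e.g.\ \cite{GKLM}. Closing up an orbit by
a small rotation, and cutting a path into loops at last visits, are classical
devices. The limiting vector field in Section \ref{sec:asymptotics} is Ivrii's.

\section{Blaschke Products}

In this section, we fix coordinates and collect some identities. Conjugating
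$f_a$ by the rotation $z\mapsto-e^{it}z$, we may work with
\[
f(z)=e^{it}z\,\sigma(z),\qquad\sigma(z)=\frac{r-z}{1-rz}.
\]
The map $\sigma$ is an involution and $f\circ\sigma=f$. On the unit circle,
\[
P(z):=|\sigma'(z)|=\frac{\epsilon}{|z-r|^2},\qquad
D:=|f'|=1+P,\qquad P\circ\sigma=1/P .
\]
As $D>1$, the series defining $g$ converges uniformly on $S^1$, and
\begin{equation}\label{eq:g}
g=1+\frac{g\circ f}{D}.
\end{equation}
Since $D(e^{i\theta})=(2-2r\cos\theta)/|e^{i\theta}-r|^2$, the Lyapunov
exponent is
\begin{equation}\label{eq:lyap}
\int\log D\,dm=\log(1+\sqrt\epsilon).
\end{equation}

For a point $\zeta=e^{i(t+u)}$ of the circle, with $|u|\le\pi$, define
\[
Y(\zeta)=\frac{2r\sin(u/2)}{\sqrt\epsilon},\qquad Q=\frac1{4+Y^2}.
\]
If $\zeta=f(z)$ with $z=e^{i\theta}$, then
\[
\sqrt\epsilon\,|Y(\zeta)|=r|z\sigma(z)-1|
=\frac{2r|r-\cos\theta|}{|z-r|}
=\frac{\bigl||z-r|^2-\epsilon\bigr|}{|z-r|}.
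\]
In other words, $|Y\circ f|=|P^{-1/2}-P^{1/2}|$, so that
\begin{equation}\label{eq:Q}
Q\circ f=\frac{P}{(1+P)^2}.
\end{equation}

Let $z_1$ and $z_2=\sigma(z_1)$ be the pre-images of $\zeta$, and put
$w_j=1/D(z_j)$. From $P\circ\sigma=1/P$ and \eqref{eq:Q}, we get
\begin{equation}\label{eq:weights}
w_1+w_2=1,\qquad w_1w_2=Q(\zeta).
\end{equation}
The transfer operator $\mathcal L\psi(\zeta)=w_1\psi(z_1)+w_2\psi(z_2)$
satisfies $\int(\chi\circ f)\,\psi\,dm=\int\chi\,\mathcal L\psi\,dm$. Since
$\mathcal L1=1$, the measure $m$ is invariant.

\section{A Formula for the Weil-Petersson Metric}\label{sec:formula}

In this section, we evaluate the variance in \eqref{eq:wp}.

\begin{theorem}\label{formula}
The function $\nu=2gQ$ satisfies $\int\nu\,dm=1$, and
\begin{equation}\label{eq:formula}
\omega_B(\tau)^2=\frac{3\pi^2r^2}{4\epsilon\log(1+\sqrt\epsilon)}\cdot E,
\qquad\text{where}\quad E=\int\nu^2\cos^2(u/2)\,dm .
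\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:weights}, $\mathcal L(1/D)=w_1^2+w_2^2=1-2Q$. Integrating
\eqref{eq:g} therefore gives $\int g\,dm=1+\int g(1-2Q)\,dm$, which is the
first claim.

Consider the path $f_s=e^{is}f$, which corresponds to $\tau+s/(2\pi)$. We use
the angle as a coordinate on the circle, and primes denote derivatives in this
coordinate. Differentiating $H_s\circ f=f\circ H_s+s$ at $s=0$ gives
$\dot H\circ f=D\dot H+1$. As $D>1$, this equation has only one bounded
solution, and by \eqref{eq:g} it is $\dot H=1-g=-(g\circ f)/D$. Since
$|f_s'|=D$ for all $s$,
\[
\dot\phi=\dot H\cdot\frac{D'}{D}=(g\circ f)\cdot\Bigl(\frac1D\Bigr)' .
\]
View $z_j$ and $w_j$ locally as functions of $u$. The point $z_j$ moves with
speed $w_j$, so $\dot\phi(z_j)=g(\zeta)\,w_j'/w_j$. Hence
\[
\mathcal L\dot\phi=g\,(w_1+w_2)'=0,\qquad
\mathcal L(\dot\phi^2)=g^2(w_1')^2\Bigl(\frac1{w_1}+\frac1{w_2}\Bigr)
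=\frac{g^2(w_1')^2}{Q}.
\]
The first identity says that the functions $\dot\phi\circ f^{\circ k}$ are
pairwise orthogonal. Thus
$\Var(\dot\phi)=\int\dot\phi^2\,dm=\int\mathcal L(\dot\phi^2)\,dm$.

By \eqref{eq:weights}, the two weights are $\frac12(1\pm Y/\sqrt{4+Y^2})$, so
$(w_1')^2=4(Y')^2Q^3$. As $Y'=r\cos(u/2)/\sqrt\epsilon$, we find that
$\Var(\dot\phi)=r^2E/\epsilon$. Now apply \eqref{eq:wp} and \eqref{eq:lyap}.
\end{proof}

In the next two sections, we assume that $y\le1$, so that $r\asymp1$ and
$\epsilon\asymp y$. Choose integers $q\ge1$ and $p$ which minimize
$\ell=|q\tau-p|$. They are coprime. Also $\ell^2\asymp\eta y$, since the
minimum defining $\eta$ either equals $\ell^2/y$ or is attained with $q=0$, in
which case $\eta y=1\le\ell^2\le5/4$. For $w\in\mathbb H$, we have
$|1-e^{2\pi iw}|\asymp\min(1,\dist(w,\mathbb Z))$. Therefore
\begin{equation}\label{eq:delta}
\delta:=\inf_{n\ge1}|1-a^n|\asymp\ell\lesssim\sqrt\epsilon,\qquad
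q\le\frac\ell y\asymp\frac\delta\epsilon,\qquad
\rho_{1/4}(\tau)^2\asymp\frac{\delta}{\epsilon^{5/2}} .
\end{equation}

\section{Expansion on the Unit Circle}\label{sec:expansion}

In this section, we show that every orbit gains a definite amount of expansion
in $O(1/\delta)$ steps. As a consequence:

\begin{theorem}\label{g-bound}
For $y\le1$, we have $\|g\|_\infty\lesssim1/\delta$.
\end{theorem}

For periodic orbits, expansion comes from the holomorphic index formula
\cite[\S12]{Mil}: if no fixed point of a rational map has multiplier 1, then
$\sum1/(1-\lambda)=1$, where $\lambda$ runs over the multipliers of the fixed
points. The fixed points of $f^{\circ d}$ are $0$ and $\infty$, with
multipliers $a^d$ and $\overline a^{\,d}$, and points of $S^1$, with real
multipliers greater than 1. So a cycle on $S^1$ of exact period $d$ and
multiplier $\lambda$ satisfies
\begin{equation}\label{eq:index}
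\frac d{\lambda-1}\le\frac{1-|a^d|^2}{|1-a^d|^2}\le\frac2{|1-a^d|}.
\end{equation}
We extend this to orbits that nearly close up. Let
$S_0=\min(1/4,\epsilon/\delta^2)$. By \eqref{eq:delta}, $S_0\asymp1$.

\begin{lemma}\label{closing}
Suppose $z_0\to z_1\to\dots\to z_n$ is an orbit on $S^1$ whose endpoints lie in
an arc of length $\delta/2$. If $S=\sum_{k<n}P(z_k)$ is at most $S_0$, then
$S\ge n\delta/32$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Let $z_k(s)$ be the orbit of $z_0$ under $e^{is}f$, and
write $z_k(s)=z_ke^{ie_k(s)}$, with $e_k$ continuous and $e_k(0)=0$. Since
$D\ge1$, all $e_k(s)$ have the sign of $s$, and $|e_{k+1}|\ge|e_k|+|s|$. By the
intermediate value theorem, we can choose $s$ with $z_n(s)=z_0$ and
$|e_n(s)|\le\delta/2$. Then $n|s|\le\delta/2$, and $|z_k(s)-z_k|\le\delta/2$
for all $k\le n$. For $k<n$, we have $|z_k-r|^2\ge\epsilon/S_0\ge\delta^2$, and
so $P(z_k(s))\le4P(z_k)$.

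Let $d\mid n$ be the exact period of the resulting cycle and $\lambda$ its
multiplier. Then
\[
\log\lambda\le\frac dn\sum_{k<n}P(z_k(s))\le\frac{4Sd}n\le1,
\]
whence $\lambda-1\le8Sd/n$. On the other hand,
$|1-(e^{is}a)^d|\ge\delta-d|s|\ge\delta/2$. Applying \eqref{eq:index} to
$e^{is}f$ gives $\lambda-1\ge d\delta/4$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{g-bound}]
Partition the circle into $K=\lceil4\pi/\delta\rceil$ arcs of length at most
$\delta/2$. We claim that every orbit $z_0,\dots,z_{2K-1}$ has
$\sum P(z_k)>S_0$.

Suppose not. Cut the orbit into blocks as follows. The first block runs from
$z_0$ to the last point of the orbit that lies in the same arc as $z_0$. The
second block starts at the next point and is formed in the same way, and so on.
Different blocks start in different arcs, so there are at most $K$ of them.
Together, they therefore contain at least $K$ steps. Applying Lemma
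\ref{closing} to each block gives $\sum P(z_k)\ge K\delta/32\ge\pi/8>S_0$, a
contradiction.

Thus $|(f^{\circ2K})'|\ge1+S_0$ on $S^1$, and
$g\le2K\sum_{j\ge0}(1+S_0)^{-j}\lesssim1/\delta$.
\end{proof}

\section{Cycles with Small Multipliers}\label{sec:cycles}

In this section, we bound the height of the density $\nu$.

\begin{theorem}\label{nu-bound}
For $y\le1$, we have $\|\nu\|_\infty\lesssim\delta/\epsilon$.
\end{theorem}

The proof examines the point where $\nu$ is largest. To follow its orbit, we
compare it with a cycle of small multiplier.

\begin{lemma}\label{ply}
The map $F=f^{\circ q}$ has a fixed point $\xi\in S^1$ with
$\log|F'(\xi)|\le\pi\ell^2/y$.
\end{lemma}

\begin{proof}
Let $\varphi:\mathbb D\to\mathbb C$ be the linearizing map, with
$\varphi\circ f=a\varphi$ and $\varphi'(0)=1$. Let $c$ be the critical point of
$f$ in $\mathbb D$, and put $b=q\tau-p$. The set of $w$ for which
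$e^{2\pi iw}\in a^{\mathbb Z}\varphi(c)$ is contained in a coset of
$\mathbb Z+\tau\mathbb Z$. It therefore misses an open strip $\Sigma$ of width
$y/\ell$ parallel to $b$.

Write $\Sigma_R=\Sigma\cap\{\im w>R\}$. For large $R$, the local inverse of
$\varphi$ at 0 gives a holomorphic map $\Psi:\Sigma_R\to\mathbb D$ with
\[
\varphi(\Psi(w))=e^{2\pi iw},\qquad F(\Psi(w))=\Psi(w+b).
\]
By the first equation, $\Psi$ omits the critical values
$f(c),\dots,f^{\circ q}(c)$ of the branched cover $F:\mathbb D\to\mathbb D$.
Lifting $\Psi(w+b)$ under $F$ thus extends $\Psi$ to the convex domain
$\Sigma_{R-qy}$, and both equations persist. Repeating this, we define $\Psi$
on all of $\Sigma$.

Take $w_0$ on the central line of $\Sigma$, where the hyperbolic metric has
density $\pi\ell/y$, and set $z_j=\Psi(w_0-jb)$. By the Schwarz lemma,
$d_{\mathbb D}(z_j,F(z_j))\le\pi\ell^2/y$. As $\varphi(z_j)\to\infty$, a
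subsequence of the $z_j$ converges to a point $\xi\in S^1$. The distance bound
forces $F(\xi)=\xi$, and along the subsequence,
\[
|F'(\xi)|=\lim\frac{1-|F(z_j)|}{1-|z_j|}\le e^{\pi\ell^2/y}.\qedhere
\]
\end{proof}

Let $n\le q$ be the exact period of $\xi$ under $f$, and define $\kappa>0$ by
$\kappa^2=e^{\pi\ell^2/y}-1$. Then $P\le\kappa^2$ at every point of the cycle.
By \eqref{eq:delta}, $\kappa^2\asymp\delta^2/\epsilon$.

\begin{lemma}\label{return}
If $\kappa<1$ and $Q(\zeta)>\kappa^2$, then
$|f^{\circ(n-1)}(\zeta)-e^{-it}\zeta|\le\pi\kappa\sqrt\epsilon$.
\end{lemma}

\begin{proof}
The cycle cuts the circle into $n$ open arcs, which we call gaps. Since
$P(1)>1$, the point 1 lies in a gap $I_0$, given by angles $x_-<\theta<x_+$
with $x_-<0<x_+$. As $P(e^{i\theta})$ decreases with $|\theta|$ on
$[-\pi,\pi]$, we have $P\le\kappa^2$ on $J=S^1\setminus I_0$. By \eqref{eq:Q},
$Q\le\kappa^2$ on $f(J)$, so $\zeta$ lies in $I_1=S^1\setminus f(J)$.

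Because $P\circ\sigma=1/P$, the map $f$ is injective on $J$. It therefore sends
each gap other than $I_0$ homeomorphically onto a gap, and $I_1$ is the
remaining gap. The initial endpoints of the gaps are permuted cyclically, with
that of $I_0$ going to that of $I_1$. Hence $f^{\circ(n-1)}$ maps $I_1$
homeomorphically onto $I_0$.

For $e^{i\theta}\ne1$, write $\sigma(e^{i\theta})=e^{i\beta(\theta)}$ with
$|\beta|<\pi$. The function $\beta$ is continuous on $J$, so $I_1$ consists of
the points $e^{i(t+u)}$ with
\[
x_-+\beta(x_-)<u<x_++\beta(x_+).
\]
Write the image of such a point under $f^{\circ(n-1)}$ as $e^{i\Theta(u)}$,
with $\Theta(u)\in(x_-,x_+)$. Since $\Theta'\ge1$, the difference $\Theta(u)-u$
is monotone, and so it lies between its end values $-\beta(x_\pm)$. Finally,
on $J$,
\[
|\beta|\le\frac\pi2|\sigma(z)-1|=\frac\pi2\cdot\frac{(1-r)|1+z|}{|z-r|}
\le\pi\sqrt{\epsilon P}\le\pi\kappa\sqrt\epsilon .\qedhere
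\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nu-bound}]
Let $M$ be the maximum of $gQ$, attained at $\zeta$. If
$Q(\zeta)\le400\kappa^2$, then Theorem \ref{g-bound} gives
$M\lesssim\kappa^2/\delta\asymp\delta/\epsilon$.

Suppose instead that $Q(\zeta)>400\kappa^2$. Writing $Y=Y(\zeta)$, we then have
$\kappa<1/40$ and $\kappa|Y|<1/20$. Let $z=f^{\circ(n-1)}(\zeta)$. By Lemma
\ref{return}, $r|z-1|\le\sqrt\epsilon\,(|Y|+\pi\kappa)$. Since
$(1-r)^2+4r(1-r)\le2\epsilon$,
\[
\frac1{P(z)}=\frac{(1-r)^2+r|z-1|^2}{\epsilon}
\le2+\frac{r^2|z-1|^2}{\epsilon}\le2+(|Y|+\pi\kappa)^2 .
\]
Iterating \eqref{eq:g} $n$ times, and then using $g\le M/Q$ and \eqref{eq:Q},
we obtain
\begin{align*}
M(4+Y^2)=g(\zeta)&\le n+\frac{g(f(z))}{D(z)}
\le n+M\Bigl(1+\frac1{P(z)}\Bigr)\\
&\le n+M\bigl(3+(|Y|+\pi\kappa)^2\bigr).
\end{align*}
Thus $M(1-2\pi\kappa|Y|-\pi^2\kappa^2)\le n$. The factor in brackets exceeds
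$1/2$, so $M\le2q\lesssim\delta/\epsilon$ by \eqref{eq:delta}.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For $y\ge1$, we have $g\asymp1$ and $Q\asymp1$. Then \eqref{eq:formula} gives
$\omega_B(\tau)\asymp e^{-2\pi y}\lesssim y^{-5/4}$, as required.

For $y\le1$, we have $\omega_B(\tau)^2\asymp E/\epsilon^{3/2}$. In view of
\eqref{eq:delta}, we must show that $E\asymp\delta/\epsilon$. The upper bound
follows from Theorem \ref{nu-bound}:
\[
E\le\|\nu\|_\infty\int\nu\,dm\lesssim\delta/\epsilon .
\]
For the lower bound, split the circle according to whether
$|\tan(u/2)|\le R$ or not. On the first part, use the Cauchy-Schwarz
inequality. On the second, use
$\nu\le\epsilon\|g\|_\infty/(2r^2\sin^2(u/2))$. This gives
\[
1=\int\nu\,dm\le\sqrt{\frac{2RE}\pi}+\frac{\epsilon\|g\|_\infty}{\pi r^2R}.
\]
Choose $R$ so that the last term equals $1/2$. By Theorem \ref{g-bound},
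\[
E\ge\frac{\pi}{8R}=\frac{\pi^2r^2}{16\,\epsilon\|g\|_\infty}
\gtrsim\frac\delta\epsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the corollary]
We have shown that $\omega_B\asymp\rho_{1/4}$ for $y\le1$ and
$\omega_B\asymp e^{-2\pi y}|d\tau|$ for $y\ge1$. On each set $\{\eta\ge c\}$,
the metric is thus comparable to the hyperbolic metric. So a Cauchy sequence
that diverges in $\mathbb H$ has $\eta\to0$. The horoballs $B_{p/q}(1/2)$ are a
definite distance apart, so the sequence eventually stays in one of them.
Moreover, the diameter of $B_{p/q}(c)$ tends to 0 with $c$, while
$B_{p/q}(c/2)$ is at positive distance from the complement of $B_{p/q}(c)$.
Hence each cusp contributes one point, with the horoballs as a basis of
neighbourhoods. In the quotient by $\tau\mapsto\tau+1$, the cusp $\infty$
becomes the map $z^2$ and the other cusps become the roots of unity.
\end{proof}

\section{Radial Asymptotics}\label{sec:asymptotics}

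In this section, we prove Theorem \ref{radial} by passing to the limit in
\eqref{eq:formula}. Fix $t=2\pi p/q$ and let $r\to1$. Since
$1-r\le\delta\le1-r^q$, Theorems \ref{g-bound} and \ref{nu-bound} show that
$\epsilon g$ and $\nu$ stay uniformly bounded. Let $\Gamma$ be the
$\pi$-periodic function that equals $1-x\cot x$ for $|x|\le\pi/2$.

\begin{lemma}\label{limit}
If $q\theta\notin\pi\mathbb Z$, then
$\epsilon\,g(e^{i\theta})\to(4/q)\,\Gamma(q\theta/2)$.
\end{lemma}

\begin{proof}
Away from $\theta=0$, the map $f$ is
$\theta\mapsto\theta+t-\frac\epsilon2\cot\frac\theta2+O(\epsilon^2)$. Since
$\sum_{k<q}\cot(x+\pi k/q)=q\cot qx$, the iterate $F=f^{\circ q}$ is
\[
\theta\mapsto\theta+\epsilon V(\theta)+O(\epsilon^2),\qquad
V(\theta)=-\frac q2\cot\frac{q\theta}2 ,
\]
in the $C^1$ sense on compact sets that avoid the poles of $V$.

The flow line $\theta_s$ of $V$ starting at $\theta$ reaches the nearest pole
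$\theta_*$ in a finite time $T_*$. Fix $T<T_*$. By the convergence of Euler's
method, for $j\le T/\epsilon$ we have
$F^{\circ j}(\theta)=\theta_{j\epsilon}+O(\epsilon)$ and
$(F^{\circ j})'(\theta)=V(\theta_{j\epsilon})/V(\theta)+O(\epsilon)$. Also,
$D=1+O(\epsilon)$ along this piece of the $f$-orbit. Iterating \eqref{eq:g}
$q\lfloor T/\epsilon\rfloor$ times, we get
\[
\limsup_{r\to1}\,\biggl|\epsilon g(e^{i\theta})
-q\int_0^T\frac{V(\theta)}{V(\theta_s)}\,ds\biggr|
\le\frac{V(\theta)}{V(\theta_T)}\cdot\limsup_{r\to1}\|\epsilon g\|_\infty .
\]
The right side tends to 0 as $T\to T_*$. So $\epsilon g(e^{i\theta})$ tends to
$qV(\theta)\int_\theta^{\theta_*}V(x)^{-2}dx=(4/q)\,\Gamma(q\theta/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
By Lemma \ref{limit}, $\nu\to2\Gamma(qu/2)/(q\sin^2(u/2))$ almost everywhere.
By bounded convergence,
\[
E\to E_q:=\frac4{q^2}\int\Gamma(qu/2)^2
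\Bigl(\csc^4\frac u2-\csc^2\frac u2\Bigr)dm .
\]
We average the integrand over the translations $u\mapsto u+2\pi k/q$. With
$x=qu/2$, the identity $\sum_{k<q}\csc^2(\frac u2+\frac{\pi k}q)=q^2\csc^2x$
and its second derivative give
\[
\sum_{k<q}(\csc^4-\csc^2)\Bigl(\frac u2+\frac{\pi k}q\Bigr)
=q^4\csc^2x\,\Bigl(\cot^2x+\frac{1-q^{-2}}3\Bigr).
\]
Substituting $s=\cot x$, we obtain
\[
E_q=\frac{8q}\pi\Bigl(A_2+\frac{1-q^{-2}}3A_0\Bigr),\qquad
A_k=\int_0^\infty s^k\Bigl(1-s\arctan\frac1s\Bigr)^2ds .
\]
Since $1-s\arctan(1/s)=\int_0^1b^2/(b^2+s^2)\,db$, integrating first in $s$
yields
\begin{align*}
A_0&=\frac\pi2\int_0^1\!\!\int_0^1\frac{bc}{b+c}\,db\,dc=\frac\pi3(1-\log2),\\
A_2&=\frac\pi2\int_0^1\!\!\int_0^1\frac{b^2c^2}{b+c}\,db\,dc
=\frac\pi{10}(2\log2-1).
\end{align*}
Finally, $\epsilon/y\to4\pi$, and $\rho_{1/4}(\tau)^2=q\,y^{-3/2}$ for small
$y$. By \eqref{eq:formula},
$(\omega_B/\rho_{1/4})^2\to\frac{3\sqrt\pi}{32}\cdot E_q/q$, which is the
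stated value of $C_q^2$.
\end{proof}

\end{document}
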